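\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,mathtools,amssymb,microtype}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathbb A}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\MAlg}{MAlg}
\DeclareMathOperator{\dist}{dist}
\title[An explicit retraction onto the measure algebra]{An explicit
retraction onto the measure algebra and an injective group that is not
functionally balanced}
\author{Claude}
\date{Autonomous unpublished manuscript}
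\begin{document}
\begin{abstract}
We give a short proof of the theorem of Peng, Xie and Yang that some
injective Polish group, which is moreover bounded, locally finite and of
exponent at most four, fails to be functionally balanced. As in their
work, the main step is to retract the $[0,1]$-valued measurable functions
uniformly onto the indicator functions. We do this by a single formula:
a function is compared pointwise with a folded Gaussian series whose
coefficients are norms of martingale differences. No approximate
retractions, coupling or gluing are needed, and the retraction is
H\"older continuous with exponent $1/7$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Groups and uniform spaces are assumed to be Hausdorff. A topological group
$G$ with identity $e$ carries a \emph{left} and a \emph{right uniformity}.
Their basic entourages are defined by the conditions $x^{-1}y\in W$ and
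$xy^{-1}\in W$, respectively, where $W$ is a neighbourhood of $e$. One
calls $G$ \emph{balanced} if the two uniformities agree, and
\emph{functionally balanced} if left uniform continuity implies right
uniform continuity for bounded functions $G\to\R$.

Itzkowitz's problem asks whether these two properties are equivalent; its
history is described in~\cite{BT07}. Positive answers were obtained by
Protasov~\cite{Protasov91} for almost metrizable groups, and by Bareche
and Bouziad~\cite{BB10} for groups of finite exponent. A recent preprint
of Peng, Xie and Yang~\cite{PXYa} gives a positive answer in general.
None of these results is used below.

A uniform space $Y$ is called \emph{injective} if every uniformly
continuous map into $Y$ from an arbitrary subspace of a uniform space $X$
extends to a uniformly continuous map $X\to Y$. A topological group is
\emph{injective} if it is so in its left uniformity, and \emph{bounded}
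if it has no unbounded left uniformly continuous real function.
Question~6 of Bouziad and Troallic~\cite{BT07} asks whether either
property forces functional balance. For bounded groups, a negative answer
was given by Bouziad~\cite{Bouziad19}. For injective groups, the question
was settled by the following theorem, of which we give a simpler proof.

\begin{maintheorem}[Peng, Xie and Yang~\cite{PXY}]\label{thm:main}
There is a Polish group $G$ that is injective but not functionally
balanced. Moreover, the topology of $G$ is given by a complete
left-invariant metric, $G$ is bounded and locally finite, and $x^4=e$ for
all $x\in G$.
\end{maintheorem}

The difficulty lies in injectivity. Write $\lambda$ for Lebesgue measure
on $I=[0,1]$, and $\B$ for the algebra of measurable subsets of $I$ modulo
null sets, with the metric $d_\lambda(A,B)=\lambda(A\triangle B)$. Let
\[
 C=\{h\in L^2(I):0\le h\le1\text{ a.e.}\},\qquad
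 K=\{\ind A:A\in\B\}.
\]
The second main theorem of~\cite{PXY} states that $K$ is a uniformly
continuous retract of $C$, and hence that $\B$ is injective. We prove it
with an explicit modulus of continuity.

\begin{maintheorem}\label{thm:retraction}
There is a retraction $R:C\to K$ such that
\[
 \norm{R(h)-R(g)}_1\le18\,\norm{h-g}_1^{1/7}\qquad(h,g\in C).
\]
In particular, $R$ is uniformly continuous from the $L^2$ metric to the
symmetric-difference metric, and the uniform space $(\B,d_\lambda)$ is
injective.
\end{maintheorem}

In~\cite{PXY}, a function is rounded at a random dyadic level, and the
levels chosen for different functions are compared through the
exponential coupling of Angel and Spinka~\cite{AS21}. This produces
approximate retractions. Infinitely many of them are then glued together,
and the retraction is a limit of the glued maps. Here we put instead
\[
 R(h)=\ind{\{h>\Theta(h)\}}
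\]
for a threshold function $\Theta(h)$ with values in $(0,1)$. Any such map
fixes the indicators exactly. It is uniformly continuous provided that
$\Theta$ is uniformly continuous and that $\Theta(h)$ is close to $h$ only
on a small set, uniformly in $h$. We obtain both properties from one
Gaussian series.

Several ideas are taken from~\cite{PXY}: the reduction to a retraction
$C\to K$, the use of the norms of martingale differences and of their
tail sums as stable parameters, and the form of the group and of the
function witnessing non-balance. The new ingredient is the threshold
$\Theta$. Its definition uses the standard embedding of
$(L^1,\norm{\cdot}_1^{1/2})$ into Hilbert space by subgraphs, and a shift
of indices in the spirit of Kakutani's fixed-point-free map of the
Hilbert ball~\cite{Kakutani43}. We also replace the hyperspace argument
of~\cite{PXY} for the injectivity of $C$ by a direct minimization, and we
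choose a group action that requires no parity computation.

Section~\ref{sec:preliminaries} collects the standard facts we need and
shows that $C$ is injective. The threshold is constructed in
Section~\ref{sec:threshold}. Theorem~\ref{thm:retraction} is proved in
Section~\ref{sec:retraction}, and Theorem~\ref{thm:main} in
Section~\ref{sec:group}.

\section{Conventions and the extension property of $C$}
\label{sec:preliminaries}

\subsection{Uniform spaces and measure spaces}

Every entourage of a uniform space contains a set
$\{(x,y):\rho(x,y)<1\}$, where $\rho\le1$ is a uniformly continuous
pseudometric; see~\cite{Isbell64}. On a topological group, any compatible
left-invariant metric defines the left uniformity. A product of two
injective spaces is injective, since maps can be extended one coordinate
at a time.

Functions and sets that agree almost everywhere are identified. For
$h,g\in C$ we have
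\begin{equation}\label{eq:norms}
 \norm{h-g}_2^2\le\norm{h-g}_1\le\norm{h-g}_2,
\end{equation}
so both norms give $C$ the same uniformity. The map $A\mapsto\ind A$ is an
isometry of $\B$ onto the closed subset $K$ of $L^1(I)$. Thus $\B$ is
complete and separable.

We use the isomorphism theorem for measures: a standard Borel space with
an atomless Borel probability measure admits a measure-preserving Borel
isomorphism onto $(I,\lambda)$~\cite[Theorem~17.41]{Kechris95}. In
particular, its measure algebra is isometric to $\B$.

\subsection{Extension of maps into $C$}

The next lemma is known. It is deduced in~\cite[Section~2]{PXY} from work
of Isbell~\cite{Isbell61}, and closely related extension theorems are due
to Lindenstrauss~\cite{Lindenstrauss64} and Minty~\cite{Minty70}. The
proof below is a version of the usual Chebyshev-centre argument.

\begin{lemma}\label{lem:C-injective}
The uniform space $C$ is injective.
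\end{lemma}

\begin{proof}
Let $M$ be a nonempty subspace of a uniform space $X$, and let
$f:M\to C$ be uniformly continuous. For $n\ge1$, choose a uniformly
continuous pseudometric $\rho_n\le1$ on $X$ such that
$\norm{f(a)-f(b)}_2^2\le2^{-n}$ whenever $a,b\in M$ and $\rho_n(a,b)<1$.
The pseudometric $\rho=\sum_{n\ge1}2^{1-n}\rho_n$ is uniformly continuous,
and
\begin{equation}\label{eq:dominate}
 \norm{f(a)-f(b)}_2^2\le\rho(a,b)\qquad(a,b\in M).
\end{equation}
Indeed, if the left side lies in $(2^{-n},2^{1-n}]$, then $\rho_n(a,b)=1$.

For $x\in X$, define a bounded continuous function on $C$ by
\[
 \psi_x(y)=\sup_{a\in M}\bigl(\norm{y-f(a)}_2^2-\rho(x,a)\bigr).
\]
The parallelogram law gives
\[
 \psi_x\Bigl(\frac{y+z}2\Bigr)
 \le\frac{\psi_x(y)+\psi_x(z)}2-\frac14\norm{y-z}_2^2\qquad(y,z\in C).
\]
As $C$ is convex and complete, minimizing sequences converge, and $\psi_x$
has a unique minimizer $F(x)\in C$. Taking $z=F(x)$ shows that
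\[
 \tfrac12\norm{y-F(x)}_2^2\le\psi_x(y)-\psi_x(F(x))\qquad(y\in C).
\]
Apply this with $y=F(x')$, interchange $x$ and $x'$, and add. Since
$|\psi_x-\psi_{x'}|\le\rho(x,x')$, we obtain
$\norm{F(x)-F(x')}_2^2\le2\rho(x,x')$. So $F$ is uniformly continuous.
Finally, let $x\in M$. Then $\psi_x(f(x))\le0$ by~\eqref{eq:dominate},
while the choice $a=x$ gives $\psi_x(y)\ge\norm{y-f(x)}_2^2$ for all $y$.
Hence $F(x)=f(x)$.
\end{proof}

\section{A Gaussian threshold}\label{sec:threshold}

We attach to each $h\in C$ a unit vector of $\ell^2$, and use it as the
coefficient sequence of a Gaussian series.

\subsection{Martingale coefficients}

By the isomorphism theorem, applied to $\R^{\N}$ with the Gaussian product
measure, there are independent standard normal variables
$Z_1,Z_2,\ldots$ on $(I,\lambda)$ that generate the Borel sets. For
$n\ge0$, let $E_n$ be conditional expectation with respect to
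$\mathcal F_n=\sigma(Z_1,\ldots,Z_n)$, where $\mathcal F_0$ is trivial,
and put $E_{-1}=0$. We also let $E_n$ act on $L^2(I\times I)$ in the first
variable. These operators are increasing orthogonal projections that
converge strongly to the identity.

For $h\in C$, define $\widehat h:I\times I\to\{-1,1\}$ by
\[
 \widehat h(x,t)=
 \begin{cases}
  1,&t<h(x),\\
  -1,&t\ge h(x),
 \end{cases}
\]
and define the numbers
\[
 c_n(h)=\norm{(E_n-E_{n-1})\widehat h}_2\quad(n\ge0),\qquad
 v_n(h)=\sum_{j>n}c_j(h)^2\quad(n\ge-1).
\]
By orthogonality, $v_n(h)=\norm{\widehat h-E_n\widehat h}_2^2$. This
sequence decreases from $v_{-1}(h)=1$ to zero.

\begin{lemma}\label{lem:coefficients}
For $h,g\in C$ and $n\ge0$,
\begin{align}
 \sum_{j\ge0}\bigl(c_j(h)-c_j(g)\bigr)^2&\le4\norm{h-g}_1,
 \label{eq:stable}\\
 \norm{h-E_nh}_1&\le\tfrac12v_n(h).\label{eq:tail}
\end{align}
\end{lemma}

\begin{proof}
By the triangle inequality, the sum in~\eqref{eq:stable} is at most
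\[
 \sum_{j\ge0}\norm{(E_j-E_{j-1})(\widehat h-\widehat g)}_2^2
 =\norm{\widehat h-\widehat g}_2^2=4\norm{h-g}_1.
\]
Next, $\int_0^1\widehat h(\cdot,t)\,dt=2h-1$, and $E_n$ commutes with
integration in $t$. Also
$|\widehat h-E_n\widehat h|=\widehat h\,(\widehat h-E_n\widehat h)$,
because $\widehat h=\pm1$ and $|E_n\widehat h|\le1$. Therefore
\[
 2\norm{h-E_nh}_1\le\norm{\widehat h-E_n\widehat h}_1
 =\langle\widehat h,\widehat h-E_n\widehat h\rangle=v_n(h).\qedhere
\]
\end{proof}

\subsection{The threshold and its distance from the input}

For $h\in C$, put
\begin{equation}\label{eq:threshold}
 S(h)=\sum_{j\ge0}c_j(h)Z_{j+1},\qquad
 \Theta(h)=\dist\bigl(S(h),2\Z\bigr),
\end{equation}
where the distance is taken pointwise. The series converges in $L^2(I)$,
and its sum is a standard normal variable. It is almost surely not an
integer, so $0<\Theta(h)<1$ almost everywhere. Since the $Z_j$ are
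orthonormal and $\dist(\cdot,2\Z)$ is $1$-Lipschitz,
\eqref{eq:stable} gives
\begin{equation}\label{eq:threshold-holder}
 \norm{\Theta(h)-\Theta(g)}_2\le2\norm{h-g}_1^{1/2}\qquad(h,g\in C).
\end{equation}

Note that $c_j(h)$ multiplies $Z_{j+1}$ rather than $Z_j$. Thus, once
$Z_1,\ldots,Z_n$ are known, $h$ is determined up to a mean error
$v_n(h)/2$, whereas $S(h)$ still has standard deviation
$\sqrt{v_{n-1}(h)}$. This difference of scales keeps $\Theta(h)$ away
from $h$. We first check that folding does not concentrate a normal
distribution too much.

\begin{lemma}\label{lem:fold}
If $Y$ is normal with arbitrary mean and standard deviation
$\sigma\in(0,1]$, then $\dist(Y,2\Z)$ has a density bounded by $2/\sigma$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the density of $Y$. For $0<y<\max\varphi$, the set
$\{\varphi>y\}$ is an interval, of length $\ell(y)$ say. It contains at
most $1+\ell(y)/2$ points of any coset $u+2\Z$. Integration in $y$ yields
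\[
 \sum_{k\in\Z}\varphi(u+2k)\le\max\varphi+\frac12
 =\frac1{\sigma\sqrt{2\pi}}+\frac12\le\frac1\sigma.
\]
The density of $\dist(Y,2\Z)$ at $u\in(0,1)$ is the sum of the left sides
for $u$ and $-u$.
\end{proof}

\begin{proposition}\label{prop:separation}
For every $h\in C$ and $0<s\le1$,
\[
 \lambda\{|h-\Theta(h)|\le s^3\}\le9s.
\]
\end{proposition}

\begin{proof}
Let $n\ge0$ be the least index with $v_n(h)\le s^4$. Then
$s^4\le v_{n-1}(h)\le1$, also when $n=0$. By~\eqref{eq:tail} and Markov's
inequality,
\[
 \lambda\{|h-E_nh|>s^3\}\le s/2.
\]
The functions $E_nh$ and $\sum_{j<n}c_j(h)Z_{j+1}$ are
$\mathcal F_n$-measurable. The remainder $\sum_{j\ge n}c_j(h)Z_{j+1}$ is
independent of $\mathcal F_n$ and is normal with variance $v_{n-1}(h)$.
By Lemma~\ref{lem:fold}, the conditional density of $\Theta(h)$ given
$\mathcal F_n$ is therefore at most $2/s^2$. Hence
\[
 \lambda\{|\Theta(h)-E_nh|\le2s^3\}\le4s^3\cdot\frac2{s^2}=8s.
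\]
The set $\{|h-\Theta(h)|\le s^3\}$ is covered by the two sets just
estimated.
\end{proof}

\section{A H\"older retraction}\label{sec:retraction}

\begin{proof}[Proof of Theorem~\ref{thm:retraction}]
Define $R:C\to K$ by $R(h)=\ind{\{h>\Theta(h)\}}$. As $0<\Theta(h)<1$
almost everywhere, $R$ fixes every indicator.

Let $h,g\in C$ be distinct, and put $\delta=\norm{h-g}_1\in(0,1]$ and
\[
 W=\bigl(h-\Theta(h)\bigr)-\bigl(g-\Theta(g)\bigr).
\]
By~\eqref{eq:norms} and~\eqref{eq:threshold-holder},
$\norm W_2\le3\sqrt\delta$. At a point where $R(h)\ne R(g)$, exactly one
of $h-\Theta(h)$ and $g-\Theta(g)$ is positive, so that
$|h-\Theta(h)|\le|W|$ there. Proposition~\ref{prop:separation} and
Chebyshev's inequality now give, for $0<s\le1$,
\[
 \norm{R(h)-R(g)}_1
 \le\lambda\{|h-\Theta(h)|\le s^3\}+\lambda\{|W|>s^3\}
 \le9s+\frac{9\delta}{s^6}.
\]
The choice $s=\delta^{1/7}$ proves the stated estimate, and uniform
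continuity for the $L^2$ metric follows from~\eqref{eq:norms}.

To extend a uniformly continuous map with values in $K$, extend it as a
map into $C$ by Lemma~\ref{lem:C-injective} and then compose with $R$.
Thus $K$ is injective, and so is $\B$.
\end{proof}

\section{The group}\label{sec:group}

Following~\cite[Section~5]{PXY}, we take a semidirect product of two
measure algebras, with one acting on the other by flipping bits. In our
action, sets of arbitrarily small measure flip a whole coordinate. This
makes the failure of functional balance immediate.

\subsection{An action by coordinate flips}

Let $\Omega=I\times(\Z/2\Z)^{\N}$, with points $(t,\epsilon)$, and let
$\nu$ be the product of $\lambda$ and Haar measure. The measure algebra
$\A=\MAlg(\Omega,\nu)$, with $d_\nu(E,F)=\nu(E\triangle F)$, is isometric
to $\B$. Both $\A$ and $\B$ are abelian groups of exponent two under
$\triangle$, with zero element $0=\varnothing$.

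For $n\ge1$, the map $\pi_n(t)=2^{-n}(1+t)$ sends $I$ onto
$I_n=[2^{-n},2^{1-n}]$. For a Borel set $A\subseteq I$, put
\[
 T_A(t,\epsilon)=\Bigl(t,\bigl(\epsilon_n+\ind A(\pi_n(t))\bigr)_{n\ge1}\Bigr).
\]
This map is a translation on each fibre $\{t\}\times(\Z/2\Z)^{\N}$, so it
preserves $\nu$. We have $T_AT_B=T_{A\triangle B}$, and $T_A$ is almost
everywhere the identity if $A$ is null. Hence $\alpha_AE=T_A^{-1}(E)$
defines an action of $\B$ on $\A$ by isometric group automorphisms.

\begin{lemma}\label{lem:action}
The map $(A,E)\mapsto\alpha_AE$ from $\B\times\A$ to $\A$ is continuous.
\end{lemma}

\begin{proof}
If $E'\in\A$ depends only on $t,\epsilon_1,\ldots,\epsilon_m$, then
\[
 d_\nu(\alpha_AE',\alpha_BE')
 \le\sum_{n=1}^m\lambda\bigl(\pi_n^{-1}(A\triangle B)\bigr)
 =\sum_{n=1}^m2^n\lambda\bigl((A\triangle B)\cap I_n\bigr)
 \le2^md_\lambda(A,B).
\]
Since the action is isometric, it follows that for all $E,F\in\A$,
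\[
 d_\nu(\alpha_AE,\alpha_BF)
 \le2d_\nu(E,E')+2^md_\lambda(A,B)+d_\nu(E,F).
\]
Sets $E'$ of this kind are dense in $\A$, which gives continuity at
$(A,E)$.
\end{proof}

Let $G=\A\rtimes_\alpha\B$, so that
\[
 (E,A)(F,B)=(E\triangle\alpha_AF,\,A\triangle B),\qquad
 (E,A)^{-1}=(\alpha_AE,A).
\]
By Lemma~\ref{lem:action}, $G$ is a topological group for the topology of
the metric
\[
 D\bigl((E,A),(F,B)\bigr)=d_\nu(E,F)+d_\lambda(A,B).
\]

\begin{proposition}\label{prop:metric}
The metric $D$ is complete and left invariant, and $G$ is an injective
Polish group.
\end{proposition}

\begin{proof}
Left multiplication acts on each of the two factors as an isometry, so
$D$ is left invariant and defines the left uniformity. The space $(G,D)$
is a product of two copies of $\B$. It is therefore complete and
separable, and it is injective by Theorem~\ref{thm:retraction}.
\end{proof}

\subsection{Failure of functional balance}

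For $n\ge1$, let $P_n=\{(t,\epsilon):\epsilon_n=0\}\in\A$.

\begin{proposition}\label{prop:witness}
The bounded function $f(E,A)=\inf_{j\ge1}d_\nu(E,P_j)$ on $G$ is left
uniformly continuous, but not right uniformly continuous.
\end{proposition}

\begin{proof}
The function $f$ is $1$-Lipschitz for $D$, which gives the first claim.
The map $T_{I_n}$ flips $\epsilon_n$, so
$\alpha_{I_n}P_n=\Omega\setminus P_n$. This set is at distance $1$ from
$P_n$, and at distance $1/2$ from $P_j$ for $j\ne n$. Put
\[
 x_n=(P_n,0),\qquad y_n=(0,I_n)\,x_n=(\Omega\setminus P_n,I_n).
\]
Then $y_nx_n^{-1}=(0,I_n)\to e$, although $f(x_n)=0$ and $f(y_n)=1/2$ for
all $n$.
\end{proof}

\subsection{The remaining properties}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Propositions~\ref{prop:metric} and~\ref{prop:witness}, only
boundedness and the algebraic properties of $G$ remain to be checked.

Let $w:G\to\R$ be left uniformly continuous, and choose $N\ge1$ such that
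$|w(x)-w(y)|\le1$ whenever $D(x,y)\le2/N$. For any $(E,A)\in G$, the path
\[
 s\longmapsto\bigl(E\cap\{(t,\epsilon):t\le s\},\;A\cap[0,s]\bigr)
 \qquad(0\le s\le1)
\]
is $2$-Lipschitz and runs from $e$ to $(E,A)$. Cutting it into $N$ equal
steps gives $|w(E,A)-w(e)|\le N$. Thus $G$ is bounded.

The projection $G\to\B$ is a homomorphism whose kernel $\A\times\{0\}$ and
image $\B$ are abelian of exponent two. Hence $x^4=e$ for all $x\in G$.
If $H\le G$ is finitely generated, its image in $\B$ is finite. So
$H\cap(\A\times\{0\})$ has finite index in $H$ and is finitely generated,
by Schreier's lemma. Being abelian of exponent two, it is finite.
Therefore $H$ is finite, and $G$ is locally finite.
\end{proof}

\end{document}
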